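\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remx}{Remark}[section]
\newenvironment{rem}{\begin{remx}\rm}{\end{remx}}
\newtheorem{exx}{Example}[section]
\newenvironment{ex}{\begin{exx}\rm}{\end{exx}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ups}{\upsilon}

\begin{document}

\title{A short proof of the limit theorem for variance ratio tests\\
of a constant long memory parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \
This note concerns the tests of Lavancier, Leipus, Philippe and Surgailis
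for a change in the memory parameter of a time series. Their main result
derives the limit laws and the consistency of three ratio statistics from
the weak convergence of forward and backward partial sums. We deduce it from
one deterministic estimate, a case of the triangle inequality for standard
deviations. No expansion of the statistics, finite-dimensional convergence or
tightness argument is needed. The original statement fails in three
borderline situations. We give a counterexample for each and adjust the
hypotheses at these points only.

\section{Introduction}

An increase in the persistence of a time series can be detected by comparing
the fluctuations of its partial sums before and after a candidate date.
Ratio tests of this kind go back to \cite{kim} and \cite{kba}, who considered
a change from $I(0)$ to $I(1)$; see also \cite{bt}. Fractional alternatives
were treated by \cite{hs}.

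\cite{llps}, hereafter LLPS, replaced the second moments in Kim's ratio by
the empirical variances that underlie the V/S statistic of \cite{gklt}.
Their general limit theorem is Proposition~4.1 (we follow the text and
numbering of the arXiv version). It yields the null distributions, the rates
of growth under alternatives, and consistency. The only proof that we know is
the original one. It expands the variance into six terms, identifies their
joint finite-dimensional limits, and proves tightness by factoring the terms
and bounding the modulus of continuity of each factor.

The present note leaves the variance unexpanded. The statistic and its limit
are written as variances of two functions of the {\it same} uniform random
variable. These two functions are uniformly close, hence so are their
standard deviations. The resulting bound does not involve the location of the
candidate date, so it gives uniform convergence at once. It also serves for
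the forward and the backward sums alike.

Several ingredients are not ours. Reading the statistic as an empirical
variance is the idea of \cite{gklt}. Treating ratio statistics as continuous
functionals of the partial sums is customary in the literature cited above;
\citet[Lemma~A.1]{pw} verify such a continuity property for related
self-normalized statistics. Replacing weak by almost sure convergence is the
classical device of Skorokhod, Dudley and Wichura, and it is the only theorem
that we import. No result of LLPS is used.

Section~\ref{s:hyp} recalls the hypotheses, and Section~\ref{s:stat} presents
the statistics and the basic estimate. Section~\ref{s:main} states the theorem
and compares it with the original formulation. The proofs are in
Section~\ref{s:proofs}.

\section{The hypotheses}\label{s:hyp}

Let $X=(X_1,\dots,X_n)$ be the sample. As in the change-point models of LLPS,
the $X_j$ may depend on $n$. Write
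$$
S_j:=X_1+\dots+X_j,\qquad S_j^*:=X_n+\dots+X_{n-j+1},\qquad S_0=S_0^*:=0 .
$$
Following LLPS, we give the spaces $D[a,b]$ of cadlag functions, and their
products, the uniform norm and the ball $\sigma$-field. Weak convergence
$\xi_n\Rightarrow\xi$ means that $\E h(\xi_n)\to\E h(\xi)$ for all bounded,
continuous, measurable $h$. On noncompact intervals it means weak convergence
on all compact subintervals. A process is {\it nondegenerate} on an interval
if the probability that it vanishes identically there is zero.

Given constants $A_{n1},A_{n2}$ and $\gamma_{n1},\gamma_{n2}\to\infty$, put
$$
s_j:=(S_j-jA_{n1})/\gamma_{n1},\qquad s_j^*:=(S^*_j-jA_{n2})/\gamma_{n2}.
$$
The general assumption of LLPS, and their null and alternative hypotheses,
read as follows.

\medskip\noindent
${\bf H}$: For some $0\le\ups_0<\ups_1\le1$,
\begin{equation}\label{H}
\xi_n:=\big(s_{\fl{n\,\cdot}},\,s^*_{\fl{n\,\cdot}}\big)\ \Rightarrow\ (Z_1,Z_2)
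\qquad\mbox{in } D[0,\ups_1]\times D[0,1-\ups_0],
\end{equation}
where $Z_1$ and $Z_2$ are a.s.\ continuous on $[\ups_0,\ups_1]$ and
$[1-\ups_1,1-\ups_0]$, respectively.

\medskip\noindent
${\bf H_0}$: $s_{\fl{n\,\cdot}}\Rightarrow Z$ in $D[0,1]$, where $Z$ is
nondegenerate and a.s.\ continuous.

\medskip\noindent
${\bf H_1}$: ${\bf H}$ holds with $\gamma_{n1}=\gamma_{n2}$, $A_{n1}=A_{n2}$,
$Z_1\equiv0$, and $Z_2$ nondegenerate on $[1-\ups_1,1-\ups_0]$.

\medskip
We use the representation theorem in the following form
\citep[Theorem~IV.13]{pollard}. {\it Let $\xi_n\Rightarrow\xi$ in a metric
space with its ball $\sigma$-field, and let $\xi$ lie a.s.\ in a closed
separable set. Then some probability space carries random elements $\xi_n'$
and $\xi'$, distributed as $\xi_n$ and $\xi$, such that $\xi_n'\to\xi'$ a.s.}

\section{The test statistics}\label{s:stat}

For $1\le k\le n$, $0<t\le1$ and a function $z$, set
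\begin{align*}
V_k&:=\frac1{k^2}\sum_{j=1}^k\Big(S_j-\frac jkS_k\Big)^2
 -\frac1{k^3}\bigg(\sum_{j=1}^k\Big(S_j-\frac jkS_k\Big)\bigg)^2,\\
Q_t(z)&:=\frac1{t^2}\int_0^t\Big(z(u)-\frac utz(t)\Big)^2\dd u
 -\frac1{t^3}\bigg(\int_0^t\Big(z(u)-\frac utz(t)\Big)\dd u\bigg)^2 .
\end{align*}
Define $V_k^*$ in the same way from the $S_j^*$; thus $V_k^*$ is $V_k$ for the
reversed sample. Fix a testing interval
$\T=[\underline\tau,\overline\tau]$ with $0<\underline\tau<\overline\tau<1$.
The three statistics are
$$
W_n:=\sup_{\tau\in\T}\frac{V^*_{n-\fl{n\tau}}}{V_{\fl{n\tau}}},\qquad
I_n:=\int_\T\frac{V^*_{n-\fl{n\tau}}}{V_{\fl{n\tau}}}\dd\tau,\qquad
R_n:=\frac{\inf_{\tau\in\T}V^*_{n-\fl{n\tau}}}{\inf_{\tau\in\T}V_{\fl{n\tau}}},
$$
with the conventions $c/0:=\infty$ for $c>0$ and $0/0:=0$.

Let $U$ be uniform on $(0,1)$, so that $J:=\lceil kU\rceil$ is uniform on
$\{1,\dots,k\}$. With variances taken over $U$ alone, the above definitions
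say that
\begin{equation}\label{var}
kV_k=\Var\Big(S_J-\frac JkS_k\Big),\qquad
tQ_t(z)=\Var\big(z(tU)-Uz(t)\big).
\end{equation}
Let $z$ be continuous with $z(0)=0$. Then $t\mapsto Q_t(z)$ is continuous on
$(0,1]$, by bounded convergence. Moreover, the second variance vanishes
exactly when $u\mapsto z(tu)-uz(t)$ is constant, and this constant must be
$z(0)=0$. Hence
\begin{equation}\label{zero}
Q_t(z)=0\quad\Longleftrightarrow\quad z \mbox{ is linear on } [0,t].
\end{equation}
Our basic estimate compares the two variances in \eqref{var}.

\begin{lem}\label{key}
Let $z\in C[0,1]$, $z(0)=0$, $A\in\mathbb R$, $\gamma>0$ and $1\le k\le n$. Put
$$
\varepsilon:=\max_{j\le k}\Big|\frac{S_j-jA}{\gamma}-z\Big(\frac jn\Big)\Big|,
\qquad \omega:=\max_{|u-v|\le1/n}|z(u)-z(v)| .
$$
Then, for every $t\in(0,1]$ with $|k-nt|\le1$,
$$
\Big|\gamma^{-1}\sqrt{kV_k}-\sqrt{tQ_t(z)}\,\Big|\ \le\ 2\varepsilon+4\omega .
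$$
\end{lem}

\section{Limit distributions and consistency}\label{s:main}

\subsection{The main result}

Denote the normalized variances and their limits by
$$
f_n(\tau):=\frac{nV_{\fl{n\tau}}}{\gamma_{n1}^2},\quad
g_n(\tau):=\frac{nV^*_{n-\fl{n\tau}}}{\gamma_{n2}^2},\qquad
f(\tau):=Q_\tau(Z_1),\quad g(\tau):=Q_{1-\tau}(Z_2).
$$
If $n\ups_0$ is not an integer, $g_n(\ups_0)$ involves one observation that
does not enter the backward sums in \eqref{H}. At the endpoint $\ups_0$ we
therefore need the condition
\begin{equation}\label{E}
(X_{\fl{n\ups_0}+1}-A_{n2})/\gamma_{n2}\ \longrightarrow_p\ 0 .
\end{equation}

\begin{prop}\label{main}
Assume ${\bf H}$.

\smallskip\noindent
(i) The processes $f$ and $g$ are a.s.\ continuous on $(0,\ups_1]$ and
$[\ups_0,1)$, respectively, and
$$
(f_n,g_n)\ \Rightarrow\ (f,g)\qquad\mbox{in } D(0,\ups_1]\times D(\ups_0,1).
$$
Under \eqref{E}, the convergence holds in $D(0,\ups_1]\times D[\ups_0,1)$.
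Condition \eqref{E} is automatic if $\ups_0=0$ or
$\gamma_{n1}=O(\gamma_{n2})$.

\smallskip\noindent
(ii) Let $\T\subset[\ups_0,\ups_1]$, and let $f(\tau)>0$ a.s.\ for each
$\tau\in\T$. If $\underline\tau=\ups_0$, assume \eqref{E}. Then
$$
\Big(\frac{\gamma_{n1}}{\gamma_{n2}}\Big)^2(W_n,\,I_n,\,R_n)
\ \longrightarrow_{\rm law}\
\bigg(\sup_\T\frac gf,\ \int_\T\frac gf\dd\tau,\ \frac{\inf_\T g}{\inf_\T f}\bigg).
$$

\noindent
(iii) Let $\T\subset[\ups_0,\ups_1]$, let $Z_1\equiv0$ on
$[0,\overline\tau]$, and let $g$ be nondegenerate on $\T$. Then
$$
(\gamma_{n1}/\gamma_{n2})^2\,W_n\longrightarrow_p\infty,\qquad
(\gamma_{n1}/\gamma_{n2})^2\,I_n\longrightarrow_p\infty .
$$
If $g(\overline\tau)>0$ a.s., then also
$(\gamma_{n1}/\gamma_{n2})^2R_n\longrightarrow_p\infty$.
\end{prop}

For the testing problem this has the following consequence.

\begin{cor}\label{cor}
(i) Assume ${\bf H_0}$, with $Q_\tau(Z)>0$ a.s.\ for each $\tau\in\T$. Then
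$(W_n,I_n,R_n)$ converges in law to the limit in
Proposition~\ref{main}~(ii), where $Z_1=Z$ and $Z_2(u)=Z(1)-Z(1-u)$.

\smallskip\noindent
(ii) Assume ${\bf H_1}$ and $\T\subset[\ups_0,\ups_1]$. Then
$W_n\to_p\infty$ and $I_n\to_p\infty$. If $\overline\tau<\ups_1$, then also
$R_n\to_p\infty$.
\end{cor}

\subsection{Comparison with the original statement}

Proposition~\ref{main} has all the conclusions of Proposition~4.1 of LLPS.
Its hypotheses differ in three places. LLPS do not impose \eqref{E} at the
endpoint. In (iii), they ask $Z_1$ to vanish on $\T$ only, although
$[0,\overline\tau]$ is presumably meant. Finally, they assert the divergence
of $R_n$ without the condition $g(\overline\tau)>0$. The deterministic
examples below show that the statement is false if any one of the three
changes is undone. In all of them $A_{n1}=A_{n2}=0$.

\begin{ex}
{\it The endpoint.} Take an irrational $\ups_0\in(0,1)$, $\ups_1=1$ and
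$m=\fl{n\ups_0}$. Let $X_j=n$ if $j\le n\ups_0/2$ or $j=m+1$, and $X_j=0$
otherwise. Then ${\bf H}$ holds with $\gamma_{n1}=n^2$, $\gamma_{n2}=n$,
$Z_1(u)=\min(u,\ups_0/2)$ and $Z_2=0$, so that $g=0$. For $k=n-m$ we have
$s_k^*=1$ and $s_j^*=0$ for $j<k$. By \eqref{var},
$g_n(\ups_0)\to1/(12(1-\ups_0))\ne0$. Thus (i) fails at $\ups_0$, and (ii)
fails for $W_n$ if $\underline\tau=\ups_0$. This cannot happen under constant
or increasing persistence, where $\gamma_{n1}=O(\gamma_{n2})$.
\end{ex}

\begin{ex}
{\it Vanishing on $\T$ only.} Let $\T=[1/3,2/3]$. Choose $z\in C[0,1]$ that
vanishes on $\T\cup\{0,1\}$ and has $z(1/6)=z(5/6)=1$, and let $S_j=nz(j/n)$.
Then ${\bf H}$ holds with $\ups_0=0$, $\ups_1=1$,
$\gamma_{n1}=\gamma_{n2}=n$, $Z_1=z$ and $Z_2(u)=-z(1-u)$. By \eqref{zero},
both $f$ and $g$ are positive on $\T$. By part (ii), all three statistics
have finite limits.
\end{ex}

\begin{ex}
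{\it The statistic $R_n$.} Let $X_j=j/n^2+{\bf 1}(j>n/2)$ and
$\T=[1/4,1/2]$. Then ${\bf H_1}$ holds with $\ups_0=0$, $\ups_1=1/2$,
$\gamma_{n1}=\gamma_{n2}=n$ and $Z_2(u)=\min(u,1/2)$. Here $g>0$ on
$[1/4,1/2)$ but $g(1/2)=0$. As long as a subsample stays within one half of
the sample, its de-meaned partial sums equal $\pm j(k-j)/(2n^2)$. By
\eqref{var}, the corresponding $V_k$ or $V_k^*$ is asymptotic to
$k^3/(720n^4)$ as $k\to\infty$. Hence $\limsup R_n\le(1/2)^3/(1/4)^3=8$.
\end{ex}

\section{Appendix: proofs}\label{s:proofs}

\noindent{\it Proof of Lemma~\ref{key}.}
Put $x_j:=(S_j-jA)/\gamma$. The constant $A$ cancels in $x_J-(J/k)x_k$. So, by
\eqref{var}, we are comparing the standard deviations of $x_J-(J/k)x_k$ and
$z(tU)-Uz(t)$. We have $|J-kU|\le1$, hence $|J-ntU|\le2$, and also
$|z(k/n)|\le k\omega$. Therefore
\begin{align*}
|x_J-z(tU)|&\le\varepsilon+2\omega,\\
\Big|\frac Jkx_k-Uz(t)\Big|
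&\le\frac Jk\Big|x_k-z\Big(\frac kn\Big)\Big|
+\Big|\frac Jk-U\Big|\,\Big|z\Big(\frac kn\Big)\Big|
+U\Big|z\Big(\frac kn\Big)-z(t)\Big|\le\varepsilon+2\omega .
\end{align*}
The two random variables thus differ by at most $2\varepsilon+4\omega$. By
the triangle inequality in $L^2$, so do their standard deviations.
\hfill$\Box$

\bigskip
\noindent{\it Proof of Proposition~\ref{main}.}
We first reduce the problem to a deterministic one. Let $L_n$ be the
finite-dimensional affine space of all values of $\xi_n$ as $X$ ranges over
$\mathbb R^n$.

The limits in \eqref{H} are in fact continuous on their whole domains. To see
this, let $F_p$ be the closure of $\bigcup_rL_{p^r}$, for $p=2,3$. As $F_p$ is
separable, the continuous function $h=\min(1,{\rm dist}(\cdot,F_p))$ is ball
measurable. Since $h(\xi_n)=0$ along $n=p^r$, we get $(Z_1,Z_2)\in F_p$ a.s.
So $Z_i(0)=0$, and any jump time of $Z_i$ is both a dyadic and a triadic
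rational. This leaves only the point $1$. If that point belongs to the domain
of $Z_i$, continuity there is part of ${\bf H}$. Extend $Z_1,Z_2$ by constants
to continuous functions on $[0,1]$.

Now apply the representation theorem to \eqref{H}. Since $\ups_0<\ups_1$, the
affine map $X\mapsto\xi_n$ is a bijection of $\mathbb R^n$ onto $L_n$ for
large $n$, so a copy of $\xi_n$ comes from a copy of the sample. All our
assertions concern laws only. We may therefore assume that, almost surely,
\begin{equation}\label{as}
\max_{j\le n\ups_1}|s_j-Z_1(j/n)|\to0,\qquad
\max_{j\le n(1-\ups_0)}|s^*_j-Z_2(j/n)|\to0 .
\end{equation}
Where \eqref{E} is assumed, we may take it to hold a.s.\ too, because it
suffices to prove each limit along a further subsequence of any given
subsequence. From now on we fix an outcome outside a null set.

\smallskip\noindent
(i) The continuity of $f$ and $g$ was noted after \eqref{var}. Apply
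Lemma~\ref{key} with $z=Z_1$, $t=\tau$ and $k=\fl{n\tau}$. By \eqref{as},
$$
\sqrt{(k/n)f_n(\tau)}-\sqrt{\tau f(\tau)}\ \to\ 0
$$
uniformly on compact subsets of $(0,\ups_1]$. As $k/n\to\tau$ uniformly,
$f_n\to f$ uniformly on these sets. Applied to the reversed sample with
$z=Z_2$, $t=1-\tau$ and $k=n-\fl{n\tau}$, the lemma likewise gives $g_n\to g$
uniformly on compact subsets of $(\ups_0,1)$, since on such a set
$k\le n(1-\ups_0)$ for large $n$.

To include $\ups_0$, we need the second relation in \eqref{as} for all
$j\le n-m$, where $m:=\fl{n\ups_0}$. Only $j=n-m$ can be missing, and
\eqref{E} supplies it, because
$s^*_{n-m}-s^*_{n-m-1}=(X_{m+1}-A_{n2})/\gamma_{n2}$.

Finally, \eqref{as} shows that $X_j-A_{n1}=o(\gamma_{n1})$ uniformly in
$j\le n\ups_1$, and that $X_j-A_{n2}=o(\gamma_{n2})$ uniformly in
$j\ge n\ups_0+1$. This contains \eqref{E} if $\ups_0=0$. If
$\gamma_{n1}=O(\gamma_{n2})$, then \eqref{E} follows from
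$$
X_{m+1}-A_{n2}=(X_{m+1}-X_{m+2})+(X_{m+2}-A_{n2})
=o(\gamma_{n1})+o(\gamma_{n2}).
$$

\noindent
(ii) The three normalized statistics are
\begin{equation}\label{three}
\sup_\T\frac{g_n}{f_n},\qquad\int_\T\frac{g_n}{f_n}\dd\tau,\qquad
\frac{\inf_\T g_n}{\inf_\T f_n}.
\end{equation}
By \eqref{zero}, $f(\underline\tau)>0$ implies $f>0$ on all of $\T$, so
$\min_\T f>0$. Since $f_n\to f$ and $g_n\to g$ uniformly on $\T$, we can pass
to the limit in \eqref{three}.

\smallskip\noindent
(iii) Now $f=0$ on $\T$, so $\delta_n:=\sup_\T f_n\to0$. As $g$ is continuous
and not identically zero on $\T$, we have $g(\theta)>0$ for some
$\theta\in(\underline\tau,\overline\tau]$; take $\theta=\overline\tau$ if
$g(\overline\tau)>0$. We claim that, for some $c>0$ and all large $n$,
\begin{equation}\label{low}
g_n\ge c\quad\mbox{on }[\underline\tau,\theta].
\end{equation}
Then the first two quantities in \eqref{three} are at least $c/\delta_n$ and
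$c(\theta-\underline\tau)/\delta_n$. If $\theta=\overline\tau$, the third is at
least $c/\delta_n$. So \eqref{low} proves (iii).

By \eqref{zero}, $g>0$ on $[\underline\tau,\theta]$. Hence \eqref{low} follows
from the uniform convergence in (i), unless $\underline\tau=\ups_0$ and
\eqref{E} is not assumed. To cover that case as well, let
$\tau\in[\underline\tau,\theta]$ and $k=n-\fl{n\tau}$, so that
$n(1-\theta)\le k\le n$. As $s_j^*-(j/k)s_k^*$ vanishes at both $j=0$ and
$j=k$, we have $g_n(\tau)=nk^{-2}\sum_{0\le j<k}(s_j^*-a-bj/n)^2$ for some
$a,b$. Consequently
$$
g_n(\tau)\ \ge\ \min_{a,b}\frac1n\sum_{0\le j<n(1-\theta)}
\Big(s^*_j-a-\frac{bj}n\Big)^2
\ \to\ \min_{a,b}\int_0^{1-\theta}(Z_2(u)-a-bu)^2\dd u .
$$
The convergence holds because the coefficients of this quadratic in $(a,b)$
converge by \eqref{as}, and the limiting quadratic part is positive definite.
The limit is positive by \eqref{zero}, which gives \eqref{low}.
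\hfill$\Box$

\bigskip
\noindent{\it Proof of Corollary~\ref{cor}.}
In both parts we have, or may take, $\gamma_{n2}=\gamma_{n1}$ and
$A_{n2}=A_{n1}$. Then $s_j+s^*_{n-j}=s_n$ for all $j$.

(i) By the representation theorem we may assume that
$s_{\fl{n\,\cdot}}\to Z$ uniformly a.s. The above identity gives
$s^*_{\fl{n\,\cdot}}\to Z(1)-Z(1-\cdot)$ uniformly a.s. Thus ${\bf H}$ holds
with $\ups_0=0$ and $\ups_1=1$, and Proposition~\ref{main}~(ii) applies.

(ii) Assume \eqref{as} and take $j=\fl{nu}$ in the identity. Since $Z_1=0$,
we obtain $s_n\to Z_2(1-u)$ for every $u\in(\ups_0,\ups_1)$. So $Z_2$ is
constant on $[1-\ups_1,1-\ups_0]$, and the constant is a.s.\ nonzero by
${\bf H_1}$. By \eqref{zero}, $g>0$ on $[\ups_0,\ups_1)$ a.s., and
Proposition~\ref{main}~(iii) applies.
\hfill$\Box$

\end{document}
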